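\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\begin{trivlist}\item{\bf Proof:\;}}{\hfill$\Box$\end{trivlist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bc}{{\bf c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Complexity of Fourier Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fienup methods search for a signal that agrees with measured Fourier magnitudes and with a convex prior. They are known to converge, but only to critical points. We show that the underlying problem is intractable. For every $\delta>0$, it is NP-hard to fit an $n\times n$ image to oversampled Fourier magnitudes with relative noise $n^{-\delta}$, even when a nonnegative image fits them. It is also hard to estimate an image to constant accuracy from noisy data that determine it. In one dimension, adding positivity or an $\ell_1$ penalty to the support prior makes the problem NP-hard. Finally, when the support constraint leaves a margin, we give an algorithm that finds a global fit to accuracy $\eps$ using Fourier transforms and $\exp(\eps^{-O(1)})$ operations per pixel. Under the exponential time hypothesis, the boundary of polynomial-time solvability therefore lies at polylogarithmic signal-to-noise ratio.
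\end{abstract}

\section{Introduction}

Recovering a signal from the magnitude of its Fourier transform is a basic task in optics, astronomy and diffraction imaging \cite{review}. In the classical setting the signal is supported in a known box and the magnitudes are oversampled by a factor of two along each axis. In one dimension such data typically leave exponentially many candidates. In two or more dimensions they determine almost every image up to trivial ambiguities \cite{bruck,hayes}. A central question is whether an efficient algorithm can exploit this uniqueness in the presence of noise; see the survey \cite{survey}.

The methods used in practice descend from the alternating projections of Gerchberg, Saxton and Fienup \cite{gs,fienup}. Pauwels, Beck, Eldar and Sabach \cite{pbes} identified them with the minimization of a regularized least-squares objective. For convex semi-algebraic priors, they proved convergence to a critical point. Guarantees of global optimality need additional structure, such as random measurement vectors or masks \cite{altmin,wf}, or a sparse random support \cite{tspr}.

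Two special cases are tractable. In one dimension, with an interval as the only prior, fitting the data is a convex problem in the autocorrelation \cite{convex}. In two dimensions, exact data can be treated by factoring a bivariate polynomial \cite{lim,lane}, and factoring over the rationals takes polynomial time \cite{kaltofen}. On the negative side, the two-dimensional problem can be badly conditioned \cite{barnett}, but this limits what the data reveal, not the cost of fitting them. Hardness results are known for general measurement vectors \cite{fickus} and for one-dimensional signals with a prescribed sample \cite{cabrera,huangxu}. To our knowledge, none covers the classical multidimensional problem, whose measurement operator is fixed and whose only constraint is a box.

Our main contribution is a proof that this problem is NP-hard at every inverse polynomial noise level (Theorem \ref{th:fit}). The result holds for complex, real and nonnegative images alike. We then show that the difficulty persists when the solution is unique: there are noisy data that determine an image almost exactly, although it is hard to estimate it within a constant relative error (Theorem \ref{th:recover}). The same construction shows that the one-dimensional $\ell_1$-regularized problem of \cite{pbes} is NP-hard (Theorem \ref{th:1d}). On the algorithmic side, we give an approximation scheme for the global optimum (Theorem \ref{th:scheme}). It matches the lower bound up to the power of $1/\eps$ in the exponent. The lower bounds concern worst-case images and noise, and say nothing about typical ones.

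The reduction perturbs a fixed image whose Fourier transform vanishes on four families of lines. Each line can move off the real plane in one of two conjugate directions, and the magnitudes do not record which. Where four lines meet, the choices must satisfy a logical constraint. The description of ambiguities by conjugate sheets of zeros comes from \cite{bruck,lane}. The approximation scheme applies the shifting technique of Baker, Hochbaum and Maass \cite{baker,hochbaum} in the frequency domain.

Section \ref{sec:form} states the problem and collects the tools we need. Section \ref{sec:red} develops the reduction. The four theorems appear in Section \ref{sec:main}, and two of their proofs are deferred to the appendices.

\section{Problem Formulation and Mathematical Background}\label{sec:form}

\subsection{Notation}
An image is a finitely supported map $\bx\colon\ZZ^d\to\CC$, and its Fourier transform is $\hat\bx(\omega)=\sum_t\bx[t]e^{\ii\langle t,\omega\rangle}$. The grid $\GG_N$ is $(2\pi/N)\ZZ^d$ modulo $2\pi$. The word \emph{polynomial}, applied to a function of $\omega$, means trigonometric polynomial. Its \emph{spectrum} is its set of frequencies, and it is \emph{real} if it is real-valued on $\RR^d$. We write $\|f\|$ for the maximum of $|f|$ on $\RR^d$, and $f^*(z)=\overline{f(\bar z)}$. Thus $|f|^2=ff^*$ at real points.

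\subsection{Phase Retrieval}
The data are nonnegative rational numbers $\bc$ indexed by $\GG_N$, together with a support set $J$. They are \emph{oversampled} if $J$ is a box with at most $N/2$ points on each side. The quality of a fit is measured by the relative residual
\[
\rho(\bx)=\frac{\big\||\hat\bx|-\bc\big\|_2}{\|\bc\|_2},
\]
where the norms are taken over $\GG_N$. The objective minimized by Fienup methods with a prior $g$ is \cite{pbes}
\begin{equation}\label{eq:obj}
F(\bx)=\frac1{2N^d}\big\||\hat\bx|-\bc\big\|_2^2+g(\bx).
\end{equation}
The magnitudes are unchanged by a global phase, by translation, and by passing to the twin image $\overline{\bx[-t]}$. We denote by $\dist(\bx,\bx')$ the Euclidean distance modulo these operations. All hard instances below consist of numbers with $O(\log N)$ bits.

\subsection{Tools from Complexity Theory}\label{sec:sat}
A \emph{formula} is a list of $r$ clauses, each consisting of three distinct variables. An assignment $s$ of signs $\pm1$ \emph{satisfies} it if no clause has three equal signs. Deciding satisfiability is NP-complete \cite{schaefer}.

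We recall the linear-size reduction from 3SAT. Add a variable $z$ whose value represents ``false''. Replace $l_1\vee l_2\vee l_3$ by the clauses $(l_1,l_2,w)$ and $(\neg w,l_3,z)$, with $w$ new. Enforce $y'=\neg y$ by $(y,y',a)$, $(y,y',b)$, $(y,y',c)$ and $(a,b,c)$, with $a,b,c$ new. The products $s_zs_y$ then encode exactly the solutions of the 3SAT instance.

The exponential time hypothesis (ETH) states that 3SAT has no subexponential algorithm. By \cite{ipz}, it excludes deciding our formulas in time $2^{o(r)}$. We also use the theorem of Valiant and Vazirani \cite{vv}: if a randomized polynomial-time algorithm finds the solution of every uniquely satisfiable 3SAT instance, then $\mathrm{NP}=\mathrm{RP}$.

\subsection{Tools from Fourier Analysis}
For a formula with $r$ clauses, where $r$ is large, set
\[
m=200r,\qquad M=2m+1,\qquad\theta=2\pi/M .
\]
We write $A\lesssim B$, or $A=O^*(B)$, if $|A|\le m^CB$ for an absolute constant $C$ and all large $m$. In particular, $A\gtrsim1$ means $A\ge m^{-C}$. The reduction has a small parameter $\tau$ with
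\[
m^{-C_1}\le\tau\le m^{-C_0}.
\]
Here $C_0$ is a large absolute constant, chosen after all the exponents hidden in $\lesssim$. The constant $C_1$ is arbitrary and only affects how large $m$ must be.

Unless stated otherwise, polynomials have degree $O(m)$. We freely use three standard consequences of the Parseval and Bernstein inequalities \cite{zygmund}. First, the norm of a polynomial, its largest coefficient, and its maximum on a grid with $N$ greater than twice the degree are comparable in the sense of $\lesssim$. Second, its derivatives of fixed order have norm $\lesssim\|f\|$. Third, $|f(z)|=O(\|f\|)$ when $\Im z=O(\theta)$.

The Dirichlet kernel
\[
D(t)=\sum_{|j|\le m}e^{\ii jt}=\frac{\sin(Mt/2)}{\sin(t/2)}
\]
has simple zeros at $\theta\ZZ\setminus2\pi\ZZ$, where $|D'|\ge1$. Since $\sinh|y|\le|\sin(x+\ii y)|\le\cosh y$ and $\sinh(\pi/3)>1$,
\begin{equation}\label{eq:Dlow}
|D(t)|\ge1\quad\text{if }\theta/3\le|\Im t|\le2\theta .
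\end{equation}
If $N$ is coprime to $M$, then $|D|\ge1/N$ on $(2\pi/N)\ZZ$.

\section{Zero Lines, Square Roots and Satisfiability}\label{sec:red}

In this section $d=2$. We first encode a formula in a Fourier intensity. We then show that any polynomial that approximately has this intensity yields a satisfying assignment.

\subsection{The Reference Image}
Let $\ell_k(\omega)=\langle e_k,\omega\rangle$ be the four linear forms
\[
\ell_0=\omega_1,\quad\ell_1=\omega_2-\omega_1,\quad\ell_2=\omega_2,\quad\ell_3=\omega_2+\omega_1,
\]
and put $R=\prod_{k=0}^3D(\ell_k)$. This real even polynomial has spectrum in the octagon
\[
\Pi=\sum_k[-m,m]e_k=\{t:\|t\|_\infty\le3m,\ \|t\|_1\le4m\}.
\]
Its coefficient at every integer point $t\in\Pi$ is at least $1$. Indeed, the nearest point $b$ of $[-m,m]^2$ satisfies $\|t-b\|_1\le2m$. If this norm is odd, move $b$ by one step within the square. Then $b$ is an integer combination of $e_0,e_2$, and $t-b$ is one of $e_1,e_3$, with coefficients in $[-m,m]$. Note also that $|R|\gtrsim1$ on $\GG_N$ whenever $N\lesssim1$ is coprime to $M$.

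The real zero set $Z$ of $R$ is the union of the \emph{lines}
\[
X=\{\ell_k\equiv\alpha \bmod 2\pi\},\qquad\alpha\in\theta\ZZ,\quad0<|\alpha|<\pi .
\]
We call $k$ the \emph{family} and $\alpha$ the \emph{angle} of $X$. Lines of family $0$ are \emph{vertical} and are parametrized by $t=\omega_2$. The others are parametrized by $t=\omega_1$. Along a line, each of the other three forms is affine in $t$, with slope $\pm1$ or $\pm2$.

\begin{lemma}\label{lem:div}
Let $f$ be a polynomial.
\begin{itemize}
\item[(i)] $\|f\|\lesssim\|fD(\ell_k)\|$, and hence $\|f\|\lesssim\|fR\|$. The first bound also holds along any line outside family $k$.
\item[(ii)] Suppose that the spectrum of $f$ lies in a convex polygon $\Sigma$ of size $O(m)$, and that $|f|\le\eta$ on $Z$. Then $f=\Lambda R+h$, where $\|h\|\lesssim\eta$ and the spectrum of $\Lambda$ lies in $\{t:t+\Pi\subseteq\Sigma\}$.
\end{itemize}
\end{lemma}
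\begin{proof}
(i) By Bernstein's inequality, $|f|\ge\|f\|/2$ on a ball of radius of order $1/m$. Since $|D(t)|\ge|\sin(Mt/2)|$, this ball contains a point where $|D(\ell_k)|$ exceeds a positive constant. The same argument applies on a line.

(ii) Fix $k$, and split the integer points of $\Sigma$ into segments parallel to $e_k$. This gives
\[
f=\sum_ye^{\ii\langle y,\omega\rangle}f_y(e^{\ii\ell_k}),
\]
where $y$ runs over the starting points and the $f_y$ are algebraic polynomials. The vector $e_k$ is primitive, so the functions $e^{\ii\langle y,\omega\rangle}$ are orthogonal along each line of family $k$. Hence $|f_y|\le\eta$ at all $M$th roots of unity other than $1$.

Divide $f_y$ by $1+z+\dots+z^{2m}$. The remainder has the same values at these roots, and its coefficient of degree $M-1$ is zero. Its value at $1$ is therefore at most $M\eta$, and Fourier inversion bounds its coefficients by $2\eta$. Thus $f=D(\ell_k)f'+h'$ with $\|h'\|\lesssim\eta$, and $f'$ has spectrum in the convex set $\{t:t+[-m,m]e_k\subseteq\Sigma\}$. By (i), $|f'|\lesssim\eta$ on the lines of the other families. Performing this step for $k=0,1,2,3$ proves the claim.
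\end{proof}

\subsection{Encoding a Formula}
Number the variables $1,\dots,\nu$. We may assume that each occurs, so $\nu\le3r$. We select the following lines.
\begin{itemize}
\item Clause $j$ receives the vertical line $\omega_1=j\theta$.
\item Variable $i$ receives the vertical line $V_i$ given by $\omega_1=(r+i)\theta$.
\item For $k=1,2,3$, the $k$th entry of clause $j$ receives the line of family $k$ through the point $(j\theta,(2j+9r)\theta)$. We call it an \emph{occurrence line}.
\end{itemize}
The occurrence lines have angles $(kj+9r)\theta$, so they are distinct. Each is \emph{attached} to two vertical lines, that of its clause and that of its variable. A \emph{junction} is the intersection of an occurrence line with an attached vertical line. At a junction all four forms take values in $\theta\ZZ\cap[\theta,19r\theta]\subset(0,1/3)$. Exactly four lines therefore pass through it, one from each family.

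For a line $X$ of family $k$ and angle $\alpha$, define
\[
\varphi_X=\cot\frac{\ell_k-\alpha}2,\qquad R_X=R\varphi_X .
\]
The function $D(t)\cot((t-\alpha)/2)$ is a real polynomial of degree $m$. Hence $R_X$ is a real polynomial that vanishes on every line except $X$, and
\begin{equation}\label{eq:RX}
R_X=2D'(\alpha)\prod_{k'\ne k}D(\ell_{k'})\quad\text{on }X.
\end{equation}
For an occurrence line $L$ attached to $U$ and $V$, put
\[
v_L=R\,\varphi_L\,(\varphi_U+\varphi_V).
\]
This is a real polynomial with spectrum in $\Pi$ and norm $\lesssim1$. It vanishes on every line except $L$, $U$ and $V$. On $U$ it equals $R_U\varphi_L$, and on $V$ it equals $R_V\varphi_L$.

On each line $X$ of positive angle we define a \emph{profile} $p_X=R_X\psi_X$ as follows.
\begin{itemize}
\item On an occurrence line, $\psi_X=\varphi_U+\varphi_V$.
\item On the line of a clause, the three attached lines pass through one point, so their functions $\varphi_L$ coincide on $X$. We let $\psi_X$ be this common function.
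\item On the line of a variable, $\psi_X$ is the sum of $\varphi_L$ over the attached lines.
\item On all other lines, $\psi_X=0$.
\end{itemize}
In the first three cases $\psi_X$ is a nonempty sum of terms $\cot((t-b)/2)$ with $b$ real. On $\Im t=\theta$ each term has imaginary part at most $-\tanh(\theta/2)$. Together with \eqref{eq:Dlow} and \eqref{eq:RX}, this gives
\begin{equation}\label{eq:plow}
|\psi_X|\ge\theta/3,\qquad|R_X|\ge1\qquad\text{on }\Im t=\theta .
\end{equation}

Let $\Gamma_{LL'}=1$ if $L$ and $L'$ are occurrences of the same variable, including $L=L'$. Let $\Gamma_{LL'}=-1/3$ if they are distinct entries of one clause, and $\Gamma_{LL'}=0$ otherwise. Define
\begin{gather*}
q_0=\sum_{L,L'}\Gamma_{LL'}v_Lv_{L'},\qquad q(\omega)=q_0(\omega)+q_0(-\omega),\\
I_0=R^2+\tau^2q .
\end{gather*}
The intensity $I_0$ is computed from the formula alone. For an assignment $s$, let $s_L$ be the value of the variable of $L$, and set
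\[
v_s(\omega)=\sum_Ls_L\big(v_L(\omega)-v_L(-\omega)\big).
\]

\begin{lemma}\label{lem:complete}
On every line $X$ of positive angle, $q=p_X^2$. If $s$ satisfies the formula, then $q=v_s^2$ on $Z$. In that case there is a polynomial $f_s$, with nonnegative coefficients and spectrum in $\Pi$, such that
\[
\big\||f_s|^2-I_0\big\|\lesssim\tau^4 .
\]
\end{lemma}
\begin{proof}
The reflected terms $v_L(-\omega)$ vanish on lines of positive angle. On an occurrence line $L$ only $v_L$ survives, so $q=p_L^2$ and $v_s=s_Lp_L$. On $V_i$ we get $q=p_{V_i}^2$ and $v_s=s_ip_{V_i}$. On the line $X$ of a clause, $q=(3-6/3)p_X^2$, while $v_s$ is $p_X$ times the sum of the three signs. This sum is $\pm1$ when the clause is satisfied. On the remaining lines of positive angle both functions vanish. Lines of negative angle follow by symmetry, since $q$ is even and $v_s$ is odd.

Lemma \ref{lem:div}, with $\eta=0$ and $\Sigma=2\Pi$, now gives $q-v_s^2=2Ru$. Here $u$ is real and even, has spectrum in $\Pi$, and $\|u\|\lesssim1$. Put
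\[
f_s=R+\tau^2u+\ii\tau v_s .
\]
Then $|f_s|^2=I_0+\tau^4u^2$. The coefficients of $f_s$ are real because $f_s(-\omega)=\overline{f_s(\omega)}$. On $\Pi$ they differ from those of $R$ by $O^*(\tau)$, so they are positive.
\end{proof}

The assignment enters the intensity only through the term $\tau^4u^2$, which will lie below the noise. This is why factoring methods do not solve our instances.

\subsection{From Intensities to Square Roots}
The next lemma is stated for intensities more general than $I_0$, as needed in the appendices. It places no restriction on the spectrum of $f$ beyond degree $O(m)$.

\begin{lemma}\label{lem:root}
Let $\Omega,a,b$ be real polynomials of norm $\lesssim1$, and suppose that
\[
\big\||f|^2-(\Omega R^2+2\tau Ra+\tau^2b)\big\|\lesssim\tau^{5/2}.
\]
Then $f=\Lambda R+\tau h$, where $\Lambda$ is as in Lemma \ref{lem:div}(ii), $\|\Lambda\|,\|h\|\lesssim1$, and $\||\Lambda|^2-\Omega\|\lesssim\tau$. On $Z$, the real polynomial $w=\Im(\overline\Lambda h)$ satisfies
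\[
\overline\Lambda h=a+\ii w+O^*(\tau),\qquad w^2=\Omega b-a^2+O^*(\tau^{1/2}).
\]
\end{lemma}
\begin{proof}
We have $\|f\|\lesssim1$, and $|f|\lesssim\tau$ on $Z$. Lemma \ref{lem:div} gives the decomposition and the bounds on $\Lambda$ and $h$. Expanding $|f|^2$ and dividing by $R$ with Lemma \ref{lem:div}(i), we obtain
\[
(|\Lambda|^2-\Omega)R+2\tau\big(\Re(\overline\Lambda h)-a\big)=O^*(\tau^2).
\]
A second division gives $|\Lambda|^2=\Omega+O^*(\tau)$. Restriction to $Z$ gives $\Re(\overline\Lambda h)=a+O^*(\tau)$ there. On $Z$ the hypothesis also reads $|h|^2=b+O^*(\tau^{1/2})$. It remains to use $w^2=|\Lambda|^2|h|^2-(\Re(\overline\Lambda h))^2$.
\end{proof}

\subsection{From Square Roots to Assignments}
\begin{definition}
A real polynomial $\Omega$ with $\|\Omega\|\lesssim1$ is \emph{admissible} if $|\Omega|\gtrsim1$ at every junction, and at all parameters $t\in[-1,1]+\ii\theta$ of every line with angle in $(0,1/3)$.
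\end{definition}

\begin{lemma}\label{lem:decode}
Let $\Omega$ be admissible. For each line $X$ with angle in $(0,1/3)$, let
\[
T_X=\Omega R_X(\psi_X+\chi_X)
\]
be a real polynomial in $t$ of norm $\lesssim1$. Here $\chi_X=0$ unless $X$ is the line of a variable. In that case $\chi_X$ is meromorphic, has no real pole, and $|\chi_X|\le\theta/4$ on $\Im t=\theta$.

Suppose that a real polynomial $w$ satisfies $w^2=T_X^2+O^*(\tau^{1/2})$ on all these lines. Then there are signs $\sigma_X$ such that
\begin{equation}\label{eq:close}
|w-\sigma_XT_X|\lesssim\tau^{1/4}\quad\text{for }|\Re t|\le\tfrac12,\ |\Im t|\le\theta,
\end{equation}
and $(\sigma_{V_1},\dots,\sigma_{V_\nu})$ satisfies the formula.
\end{lemma}
\begin{proof}
\emph{Existence of the signs.} Along $X$, the polynomials $w$ and $w^2-T_X^2$ keep their bounds in the strip $|\Im t|\le\theta$. This settles the case $T_X=0$. Otherwise, \eqref{eq:plow} shows that $|T_X|\gtrsim1$ on the segment $[-1,1]+\ii\theta$. At each point of the segment, one of the factors $w\mp T_X$ is then $\gtrsim1$ in modulus and the other is $O^*(\tau^{1/2})$. By connectedness, the small factor is always the same one, say $E=w-\sigma_XT_X$. Since $E$ is real, it is equally small on the conjugate segment.

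For $|t_0|\le1/2$, apply the maximum principle to $E(t)e^{-m^2(t-t_0)^2}$ on the rectangle between the two segments. The exponential factor is $O(1)$ on the horizontal sides and $O(e^{-m^2/4})$ on the vertical sides. It is at least $1$ where $\Re t=t_0$. This proves \eqref{eq:close}.

\emph{The constraint at a junction.} Near a junction $P$, consider the smooth function
\[
y=w/\Omega-\sum_L\sigma_Lv_L .
\]
Along each nonvertical line $X$ through $P$ we have $y=(w-\sigma_XT_X)/\Omega$. By \eqref{eq:close} and Cauchy's estimates, the second derivatives of $y$ at $P$ along these three lines are $O^*(\tau^{1/4})$. The identity
\begin{equation}\label{eq:ident}
(\partial_1+\partial_2)^2+(\partial_1-\partial_2)^2-2\partial_1^2=2\partial_2^2
\end{equation}
then shows that $\partial_2^2y(P)=O^*(\tau^{1/4})$.

Along the vertical line $X$ through $P$,
\[
y=\frac{w-\sigma_XT_X}{\Omega}+R_X\Big(\sigma_X(\psi_X+\chi_X)-\sum_{L}\sigma_L\varphi_L\Big),
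\]
where the sum runs over the lines attached to $X$. The first term again has second derivative $O^*(\tau^{1/4})$ at $P$. By \eqref{eq:RX}, $R_X$ has a triple zero at $P$, with leading Taylor coefficient at least $1$ in modulus. The bracket has at most a simple pole, with residue $2\kappa$, where
\[
\kappa=\mu_P\sigma_X-\sum_{L\ni P}\sigma_L .
\]
Here the sum is over the attached lines through $P$, and $\mu_P$ is the number of terms of $\psi_X$ with a pole at $P$. It follows that $|\kappa|\lesssim\tau^{1/4}$. Since $\kappa$ is an integer, $\kappa=0$.

If $X$ is the line of a variable, $\mu_P$ equals the number of terms in the sum, so each $\sigma_L$ equals $\sigma_X$. If $X$ is the line of a clause, $\mu_P=1$, so its three signs sum to $\pm1$.
\end{proof}

\begin{corollary}\label{cor:sound}
If $\||f|^2-\Omega I_0\|\lesssim\tau^{5/2}$ for some polynomial $f$ and some admissible $\Omega$, then the formula is satisfiable.
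\end{corollary}
\begin{proof}
Lemma \ref{lem:root}, with $a=0$ and $b=\Omega q$, gives $w^2=(\Omega p_X)^2+O^*(\tau^{1/2})$ on every line of positive angle. Apply Lemma \ref{lem:decode} with $\chi_X=0$.
\end{proof}

\section{Consequences and Extensions}\label{sec:main}

In all the reductions the noise level is $\eps=\tau^{25/9}$. Thus $\eps^{0.9}=\tau^{5/2}$, and every quantity $O^*(\tau^3)$ is at most $\eps$. The data are rounded to precision $\tau^5$, which affects none of the estimates.

\subsection{Hardness of Fitting}
\begin{theorem}\label{th:fit}
Fix $d\ge2$ and $\delta>0$, and let $\eps=n^{-\delta}$. Given data on $\GG_{2n}$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item[(Y)] Some nonnegative image supported in $[n/8,7n/8]^d$ has $\rho\le\eps$.
\item[(N)] Every complex image supported in $\{0,\dots,n-1\}^d$ has $\rho>\eps^{0.9}$.
\end{itemize}
Under ETH, there is a constant $C$ such that no polynomial-time algorithm distinguishes them for $\eps=(\log n)^{-C}$.
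\end{theorem}

The proof is in Appendix \ref{app:fit}. A residual can be evaluated efficiently. Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time method can always find a complex, real or nonnegative image with $\rho\le\eps^{0.9}$ under the promise (Y). This applies in particular to Fienup methods and their accelerated variants, with any polynomial budget of iterations and restarts, provided each step is efficiently computable. For random restarts the assumption is $\mathrm{NP}\ne\mathrm{RP}$. Since $\delta$ is arbitrary, the minimum residual cannot be approximated within any polynomial factor.

\subsection{Hardness of Recovery}
Theorem \ref{th:fit} concerns the residual. In imaging one cares about the image itself, and one might hope that it is easy to estimate whenever the data determine it. This is not so.

\begin{theorem}\label{th:recover}
There are constants $c_0,C>0$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm performs the following task. The input is a box $J\subset\ZZ^2$ and oversampled data on $\GG_N$. With $\eps=N^{-C}$, it is promised that
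\begin{itemize}
\item[(i)] some complex image $\bx_0$ supported in $J$ has $\rho(\bx_0)\le\eps$;
\item[(ii)] every image $\bx$ supported in $J$ with $\rho(\bx)\le\eps^{0.9}$ satisfies $\dist(\bx,\bx_0)\le\|\bx_0\|_2/N$.
\end{itemize}
The output must satisfy $\dist(\bx,\bx_0)\le c_0\|\bx_0\|_2$.
\end{theorem}

The proof is in Appendix \ref{app:recover}. It ties two signs of the assignment to two factors of $\hat\bx_0$ whose conjugation changes the image by a constant amount.

\subsection{Convex Priors in One Dimension}
We turn to the setting of the experiments in \cite{pbes}: real signals supported in $J=\{0,\dots,N/2-1\}$, with data on $\GG_N$.

\begin{theorem}\label{th:1d}
There is a constant $C$ for which the following problems are NP-hard.
\begin{itemize}
\item[(i)] With $\eps=N^{-C}$, distinguish whether the minimum of $\rho$ over nonnegative signals on $J$ is at most $\eps$ or greater than $\eps^{0.9}$.
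\item[(ii)] For any fixed rational $\lambda>0$, compute the minimum of \eqref{eq:obj} over real signals on $J$, with $g=\lambda\|\cdot\|_1$, to additive accuracy $N^{-2C}$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $N=512m^2$, $H=32m$ and $\bc(\omega)=I_0(\omega,H\omega)^{1/2}$. Since $N$ is coprime to $M$, we have $I_0\gtrsim1$ at these points. If $s$ satisfies the formula, then $f_s(\omega,H\omega)$ is, after a translation, the transform of a nonnegative signal on $J$. By Lemma \ref{lem:complete} its residual is $O^*(\tau^4)$.

Conversely, let $\bx\ge0$ be supported in $J$, with $\rho(\bx)\lesssim\tau^{5/2}$. By oversampling, its autocorrelation agrees up to $O^*(\tau^{5/2})$ with the coefficients of $I_0(\omega,H\omega)$. These vanish outside
\[
S=\{t_1+Ht_2:|t_1|,|t_2|\le6m\}.
\]
The largest entry $\bx[p]$ is $\gtrsim1$. By positivity, $\bx[p]\bx[p+t]$ is at most the autocorrelation at lag $t$. Hence all entries outside $p+S$ are $O^*(\tau^{5/2})$, and we delete them. What remains has transform $e^{\ii p\omega}f(\omega,H\omega)$, where $f$ has spectrum in $[-6m,6m]^2$. The map $t\mapsto t_1+Ht_2$ is injective on the integer points of $[-12m,12m]^2$. Therefore $\||f|^2-I_0\|\lesssim\tau^{5/2}$, and Corollary \ref{cor:sound} with $\Omega=1$ shows that the formula is satisfiable. Choosing $\tau$ so that $\eps=N^{-C}$ proves (i).

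For (ii), use the same data but increase $\bc(0)$ by $\lambda N$. In terms of the original $\bc$, the objective becomes
\[
F(\bx)=F_0+\frac{\||\hat\bx|-\bc\|_2^2}{2N}+\lambda\big(\|\bx\|_1-|\hat\bx(0)|\big),
\]
with $F_0=\lambda\bc(0)+\lambda^2N/2$. For a satisfiable formula, $\min F-F_0\lesssim\tau^8$. If $F(\bx)-F_0\le\tau^5$, then $\rho(\bx)\lesssim\tau^{5/2}$, and either the positive or the negative part of $\bx$ has $\ell_1$ norm at most $\tau^5/(2\lambda)$. Delete this part and change sign if necessary. The previous paragraph then shows that the formula is satisfiable. Finally, $N^{-2C}=\tau^{50/9}$ is much smaller than $\tau^5$.
\end{proof}

\subsection{An Approximation Scheme}
Hardness disappears at constant accuracy if the support constraint has a margin. Identify images with vectors on $\ZZ_N^d$. For $J\subseteq\ZZ_N^d$, let $J_\gamma$ be the set of points at cyclic $\ell_\infty$ distance at most $\gamma N$ from $J$.

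\begin{theorem}\label{th:scheme}
Fix $d$, and let $0<\eps,\gamma\le1/2$. For any $J$ and any nonzero data, one can compute an image $\bx$ supported in $J_\gamma$ with
\[
\rho(\bx)\le\min_{\operatorname{supp}\bx'\subseteq J}\rho(\bx')+\eps ,
\]
using $N^d\big(O(\log N)+\exp((\eps\gamma)^{-O(1)})\big)$ arithmetic operations. The images may be taken all complex or all real.
\end{theorem}

The algorithm replaces the support constraint by a penalty that couples only nearby frequencies. In this subsection the Fourier transform is unitary, frequencies are indexed by $\ZZ_N^d$, and $\|\bc\|_2=1$. Put $k=\lceil2d/(\gamma\eps^2)\rceil$ and $b=\lceil\eps^{-4}\rceil$. If $k>N$, exhaustive search already meets the bound, so assume $k\le N$.

Let $\mathcal K$ be the product Fej\'er kernel of order $k$ on $\ZZ_N^d$, normalized to have sum $1$. In one dimension $\mathcal K(p)\le N/(4kp^2)$. Hence the mass of $\mathcal K$ beyond distance $\gamma N/2$ is at most $2d/(k\gamma)\le\eps^2$. The function $1-\mathbf 1_{J_{\gamma/2}}*\mathcal K$ thus takes values in $[0,1]$, is at most $\eps^2$ on $J$, and is at least $1/2$ outside $J_\gamma$. Multiplication by it acts on Fourier transforms as a convolution $T$ of range less than $k$ and norm at most $1$. Define
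\[
\Psi(\by)=\big\||\by|-\bc\big\|_2^2+\eps^{-2}\|T\by\|_2^2 .
\]
Let $|\omega_j|$ be the cyclic distance from $\omega_j$ to $0$. For $0\le i<b$, let $\mathcal C_i$ be the set of frequencies with $\lfloor|\omega_j|/(2k)\rfloor\equiv i\pmod b$ for some $j$. Grouping consecutive remaining values of $|\omega_j|$ in each coordinate splits the complement of $\mathcal C_i$ into \emph{blocks}. They have at most $(4kb)^d$ points each, and are more than $2k$ apart.

\medskip\noindent
\fbox{\parbox{0.94\columnwidth}{{\bf Blockwise Phase Retrieval}\\
{\bf General Step.} For $i=0,\dots,b-1$, set $\by^i=0$ on $\mathcal C_i$. On each block $B$, choose $\by^i_B$ to minimize $\||\by_B|-\bc_B\|_2^2+\eps^{-2}\|T\by_B\|_2^2$ over an $\eps^2\|\bc_B\|_2$-net of the ball of radius $2\|\bc_B\|_2$.\\
{\bf Output.} Take the $\by^i$ with the smallest $\Psi$, and restrict its inverse transform to $J_\gamma$.}}
\medskip

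\begin{proof}
Let $\bx^*$ be optimal on $J$, with residual $\rho^*$. Comparison with the zero image gives $\rho^*\le1$ and $\|\bx^*\|_2\le2$. Hence $\Psi(\hat\bx^*)^{1/2}\le\rho^*+2\eps$. The function $\Psi^{1/2}$ is $(2/\eps)$-Lipschitz. Each frequency lies in at most $d$ of the sets $\mathcal C_i$, so for some $i$ the norm of $\hat\bx^*$ on $\mathcal C_i$ is at most $2\sqrt d\,\eps^2$. The minimum of $\Psi^{1/2}$ over vectors vanishing on this $\mathcal C_i$ is therefore at most $\rho^*+O(\eps)$.

For such vectors the terms $T\by_B$ have disjoint supports, so $\Psi$ is a constant plus the sum of the block objectives. Comparison with zero shows that a block minimizer has norm at most $2\|\bc_B\|_2$. The product of the nets thus contains a point within $\eps^2$ of a minimizer, and $\Psi(\by^i)^{1/2}\le\rho^*+O(\eps)$.

For the selected vector $\by$, restriction to $J_\gamma$ removes a part of norm at most $2\|T\by\|_2$. The output has
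\[
\rho\le(1+2\eps)\Psi(\by)^{1/2}\le\rho^*+O(\eps),
\]
and we rescale $\eps$ by a constant. Each net has $\exp((\eps\gamma)^{-O(1)})$ points, which gives the cost. For real images, impose $\by[-\omega]=\overline{\by[\omega]}$ throughout. This is possible because every block is symmetric.
\end{proof}

Consider now the task of finding an image in $\{0,\dots,n-1\}^d$ with $\rho\le2\eps$, under the promise (Y). Theorem \ref{th:scheme}, with $\gamma=1/20$, solves it in polynomial time when $\eps\ge(\log n)^{-c}$ for a small constant $c>0$. Under ETH, Theorem \ref{th:fit} excludes this for $\eps=(\log n)^{-C}$ when $d\ge2$.

\section{Conclusion}
Noise separates multidimensional Fourier phase retrieval from polynomial factorization. It makes fitting NP-hard, and it can make recovery hard even when the data identify the image. In one dimension, positivity and $\ell_1$ regularization also make fitting NP-hard. Convergence theorems for Fienup methods therefore cannot be upgraded to efficient global guarantees without assumptions on the signal or the noise.

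The approximation scheme is not intended for practical use, since its constants are very large. We leave open the exact power of $1/\eps$ in the exponent, and the complexity at constant accuracy when the support has no margin.

\appendices
\section{Proof of Theorem \ref{th:fit}}\label{app:fit}
First let $d=2$. For an integer $1\le K\le2^{\sqrt m}$, set
\[
n=8mK,\qquad N=2n,\qquad\bc(\omega)=I_0(K\omega)^{1/2}.
\]
For $\omega\in\GG_N$ the point $K\omega$ lies in $\GG_{16m}$, and $16m$ is coprime to $M$. Hence $1\lesssim\bc\lesssim1$ at every grid point.

\emph{Satisfiable formulas.} The polynomial $f_s(K\omega)$ has nonnegative coefficients and spectrum in $[-3mK,3mK]^2$. Translating it by $(n/2,n/2)$ gives an image in $[n/8,7n/8]^2$. By Lemma \ref{lem:complete} its residual is $O^*(\tau^4)$, so (Y) holds.

\emph{Unsatisfiable formulas.} Suppose that an image $\bx$ in the full box has $\rho(\bx)\le\tau^{5/2}$. We show that the formula is satisfiable. The degree of $\hat\bx$ is not $O(m)$, so we first isolate one period of the data.

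Put $f_1(u)=\hat\bx(u/K)$ and $E=|f_1|^2-I_0$. By the Cauchy--Schwarz inequality, the mean of $|E(K\omega)|$ over $\GG_N$ is $O^*(\tau^{5/2})$. The polynomial $E(K\omega)$ has degree less than $n$. Dirichlet interpolation therefore bounds its continuous mean modulus by $O(\log^2n)$ times the grid mean, which is again $O^*(\tau^{5/2})$.

Translations of $u$ by $2\pi\ZZ^2$ preserve $I_0$. Averaging over the $K^2$ distinct ones, we may assume that
\[
\int_{\RR^2}|E(u)|(1+|u|)^{-3}\,du\lesssim\tau^{5/2}.
\]
The frequencies of $E$ lie in $[-8m,8m]^2$. Thus $E$ is reproduced by convolution with a fixed Schwartz function rescaled by $m$, and
\begin{equation}\label{eq:Egrow}
|E(u)|\lesssim\tau^{5/2}(1+|u|)^3,\qquad|f_1(u)|\lesssim(1+|u|)^{3/2}.
\end{equation}

Fix a real Schwartz function $\kappa$ with integral $1$ and Fourier transform supported in $[-1,1]^2$. Let
\[
W=\mathbf 1_{[-5/2,5/2]^2}*\big(m^2\kappa(m\,\cdot)\big).
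\]
Then $W$ is bounded, and the following holds for every fixed $A$. We have $W(u)=1+O(m^{-A})$ if $\Re u\in[-2,2]^2$, and $W(u)=O(m^{-A}(1+|u|)^{-4})$ if $\Re u\notin(-\pi,\pi)^2$. These bounds are uniform for $|\Im u|\le2\theta$, because $\kappa(\cdot+\ii y)$ is uniformly Schwartz with integral $1$ for bounded $y$. Define
\[
f(u)=\sum_{j\in\ZZ^2}(f_1W)(u+2\pi j),\quad\Omega(u)=\Big(\sum_{j\in\ZZ^2}W(u+2\pi j)\Big)^2 .
\]
By Poisson summation, $f$ and $\Omega$ are polynomials of degree $O(m)$. The bounds on $W$ show that $\Omega$ is admissible. On $[-\pi,\pi]^2$, with $A$ large in terms of $C_1$, \eqref{eq:Egrow} gives
\[
|f|^2-\Omega I_0=W^2E+O^*(m^{-A})=O^*(\tau^{5/2}).
\]
By Corollary \ref{cor:sound} the formula is satisfiable. Hence unsatisfiable formulas give (N).

\emph{Choice of parameters.} For $\eps=n^{-\delta}$, take $K=m^B$ with $B$ so large that $\tau=\eps^{9/25}\le m^{-C_0}$. The reduction then runs in polynomial time. For the second statement, take $K=2^{\lfloor\sqrt m\rfloor}$. Then $\log n$ is of order $\sqrt m$, so $\eps=(\log n)^{-6C_0}$ gives an allowed value of $\tau$. An algorithm polynomial in $n$ would decide the formula in time $2^{O(\sqrt r)}$, contradicting ETH.

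For $d>2$, let the data be independent of $\omega_3,\dots,\omega_d$. A planar image then still gives (Y). Conversely, for any image in the box, some choice of these frequencies on the grid gives a two-dimensional slice with no larger residual. This slice is the transform of a complex $n\times n$ image. \hfill$\Box$

\section{Proof of Theorem \ref{th:recover}}\label{app:recover}
Take $N=16m$ and $J=[-3m,3m]\times[-3m-1,3m+1]$. We identify images with their Fourier transforms. Throughout, $t=\omega_2$, and $j$ ranges over $\{1,2\}$.

\emph{The data.} Put $y_j=j\theta/3$ and
\[
A_j^\pm(t)=\sin\frac{t\mp\ii y_j}2,\qquad Q_s=A_1^{s_1}A_2^{s_2},\qquad\Omega=Q_sQ_{-s}.
\]
The polynomial $Q_s$ has degree one and $Q_s^*=Q_{-s}$. The weight $\Omega$ does not depend on $s$. It is $\gtrsim1$ in modulus when $\Im t\in\{0,\pm\theta\}$, so it is admissible. Write
\[
B_j^\pm=A_j^\mp/A_j^\pm=\xi_j\pm\ii\zeta_j ,
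\]
where $\xi_j$ and $\zeta_j$ are meromorphic and real on $\RR$. Then $\xi_j^2+\zeta_j^2=1$, both functions are $O(1)$ on $\Im t=\theta$, and $\Omega\xi_j$, $\Omega\zeta_j$ and $Q_sB_j^{s_j}$ are polynomials.

Let $R_j=R_{V_j}$ and $\mu=m^{-2}$, and let $v_{\mathbf 1}$ be $v_s$ for the assignment with all signs equal to $1$. Define
\begin{align*}
a&=\mu\Omega\sum_jR_j\xi_j,\\
b&=\Omega\Big(q+2\mu v_{\mathbf 1}\sum_jR_j\zeta_j+\mu^2\sum_jR_j^2\Big),\\
I&=\Omega R^2+2\tau Ra+\tau^2b .
\end{align*}
On $\GG_N$ we have $I\gtrsim1$, and we take $\bc=I^{1/2}$.

\emph{A good fit exists.} Let $s$ satisfy the formula, and put
\[
h_s=Q_s\Big(\ii v_s+\mu\sum_jR_jB_j^{s_j}\Big).
\]
Its spectrum lies in $J$, and $\Re(\overline{Q_s}h_s)=a$. On $Z$ we have $v_s^2=q$, $R_1R_2=0$ and $s_jv_sR_j=v_{\mathbf 1}R_j$. Hence $|h_s|^2=b$ on $Z$. Lemma \ref{lem:div} gives $b-|h_s|^2=RG$, where $G$ is real, $\|G\|\lesssim1$, and $G$ has degrees at most $3m$ in $\omega_1$ and $3m+2$ in $t$.

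We solve $2\Re(\overline{Q_s}u)=G$. Let $u_0=\beta_0(\omega_1)+\beta_1(\omega_1)e^{\ii t}$ interpolate $G/Q_{-s}$ at the two zeros of $Q_s$. These zeros are separated by at least $\theta/3$, and $|Q_{-s}|\gtrsim1$ at both, so $\|u_0\|\lesssim1$. The real polynomial $G-Q_{-s}u_0-Q_su_0^*$ vanishes at these zeros and at their conjugates. It therefore equals $\Omega G_1$, where $G_1$ is real, has degree at most $3m$ in each variable, and $\|G_1\|\lesssim1$. Then $u=u_0+Q_sG_1/2$ is a solution with spectrum in $J$. The image
\[
\hat\bx_0=Q_sR+\tau h_s+\tau^2u
\]
satisfies $|\hat\bx_0|^2=I+O^*(\tau^3)$. Thus $\rho(\bx_0)\le\eps$.

\emph{Every good fit encodes an assignment.} Let $f$ have spectrum in $J$ and residual at most $\tau^{5/2}$. By oversampling, $\||f|^2-I\|\lesssim\tau^{5/2}$. Lemma \ref{lem:root} gives $f=\Lambda R+\tau h$. Since $J$ is only slightly larger than the bounding box of $\Pi$, the polynomial $\Lambda$ depends on $t$ alone and has degree at most one.

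Evaluating $\Lambda\Lambda^*=\Omega+O^*(\tau)$ at $\ii y_j$ yields signs $s_j'$ with $\Lambda(\ii s'_jy_j)=O^*(\tau^{1/2})$. Interpolate at these two points and at $0$, where $|\Lambda|^2=\Omega+O^*(\tau)$. This shows that, for some $|\gamma|=1$,
\begin{equation}\label{eq:near}
f=\gamma Q_{s'}R+O^*(\tau^{1/2}).
\end{equation}

On $V_j$ a direct computation gives
\[
\Omega b-a^2=\big(\Omega R_j(\psi_{V_j}+\mu\zeta_j)\big)^2 .
\]
On every other line of positive angle, $\Omega b-a^2=(\Omega p_X)^2$. Lemma \ref{lem:decode} therefore applies with $\chi_{V_j}=\mu\zeta_j$, and yields a satisfying assignment $\sigma$. By Lemma \ref{lem:root} and \eqref{eq:close}, along $V_j$ and for $|t|\le\theta$,
\[
\Lambda^*h=\Omega R_j\big(\ii\sigma_j\psi_{V_j}+\mu B_j^{\sigma_j}\big)+O^*(\tau^{1/4}).
\]
Evaluate this at $t=-\ii s'_jy_j$. The left side is $O^*(\tau^{1/2})$, and $\Omega\psi_{V_j}$ vanishes. Moreover, $|R_j|\ge1$ by \eqref{eq:Dlow} and \eqref{eq:RX}. With $\{j,j'\}=\{1,2\}$, the remaining factor is
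\[
\Omega B_j^{\sigma_j}=(A_j^{-\sigma_j})^2A_{j'}^+A_{j'}^- .
\]
Its modulus at this point is $\gtrsim1$ unless $\sigma_j=s'_j$. Hence $s'=(\sigma_1,\sigma_2)$.

Now suppose that the formula is satisfiable and that $s_1s_2$ has the same value for all satisfying assignments. Then $s'=\pm(s_1,s_2)$, and $Q_{-s}R$ is the twin of $Q_sR$. Thus \eqref{eq:near} implies promise (ii).

\emph{The two possible answers are far apart.} Here constants are absolute, and $L^2$ norms use the normalized measure on the torus. We have
\[
|A_j^\pm|=O\big(\theta+|\sin(\ell_2/2)|\big),\qquad\ell_2=\ell_0+\ell_1,
\]
and $|D(t)|(\theta+|\sin(t/2)|)=O(1)$. Therefore
\[
|Q_sR|=O\big((|D(\ell_0)|+|D(\ell_1)|)\,|D(\ell_3)|\big),
\]
so that $\|Q_sR\|_{L^2}=O(M)$. On the square $\omega=\theta x$, $\|x\|_\infty\le1/8$, the modulus $|Q_sR|$ is at least a constant times $\theta^2M^4$. This square thus carries a constant fraction of the $L^2$ norm.

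If $s_1s_2\ne s_1's_2'$, then $Q_{s'}/Q_s$ and $Q_{-s'}/Q_s$ are each one of the functions $B_j^\pm$. On the square, as $m\to\infty$, these converge uniformly to $(x_2\pm\ii j/3)/(x_2\mp\ii j/3)$. Each limit has positive $L^2$ distance from the family of functions $\gamma e^{\ii\langle p,x\rangle}$ with $|\gamma|=1$ and $p\in\RR^2$. This follows from compactness for bounded $p$, and from the Riemann--Lebesgue lemma for large $p$. Consequently
\[
\dist(Q_sR,Q_{s'}R)\ge4c_0\|Q_sR\|_{L^2}
\]
for an absolute constant $c_0>0$.

\emph{The reduction.} An estimate of $\bx_0$ with relative error $c_0$ reveals $s_1s_2$: it suffices to compute which of the two candidates is nearer. Given a uniquely satisfiable 3SAT instance and one of its variables $y$, form the formula of Section \ref{sec:sat}, numbering $z$ and $y$ first. All satisfying assignments share the value of $s_1s_2$, which encodes the value of $y$. Choose $\tau$ so that $\eps=N^{-C}$. An algorithm for the stated task then finds the unique solution one variable at a time, and \cite{vv} gives $\mathrm{NP}=\mathrm{RP}$. \hfill$\Box$

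\end{document}
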